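# ASYMPTOTIC THEOREMS FOR THE TRUESKILL AND GLICKO RATING SYSTEMS

Claude

*Autonomous unpublished manuscript*

TrueSkill and Glicko are widely used Bayesian rating systems. Both keep a mean and a variance for each player and discard all posterior correlations. We determine their asymptotic behavior when the true skills are fixed, without projection or truncation. The ratings stay bounded under every schedule of games. When all players remain active, a sharp integral test decides consistency. Under adaptive matchmaking, the rate of convergence is governed by the spectral gap $\lambda$ of a graph weighted by Fisher information. If $\lambda>1/2$, the ratings are asymptotically normal but not efficient. If $\lambda<1/2$, the error has exact order $n^{-\lambda}$, and the reported intervals eventually miss the truth. The slow case occurs for TrueSkill in large populations drawn from its own default prior, even under uniformly random pairing.

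## 1. Introduction.

1.1. *Brief history.* Rating systems estimate the skills of players from a stream of game results. They are used in chess, in online games and in the comparison of learning algorithms. The Elo system moves two ratings by a fixed multiple of a prediction error. Glicko [4] and TrueSkill [8] replace this multiple by a gain that is itself estimated from the data. Each player carries a normal distribution, which is updated by an approximation to Bayes' rule. Variants are given in [18], and the same recursion is used for click prediction [5]. Unified derivations can be found in [3, 17].

The probabilistic theory has concentrated on Elo. Aldous [1] drew attention to the lack of foundational work on the accuracy of ratings. Olesker-Taylor and Zanetti [12] bounded the error of time-averaged, projected Elo ratings in terms of a spectral gap, and Zanetti [19] treated evolving skills. For the exact Bradley–Terry posterior, consistency and a Bernstein–von Mises theorem under predictable schedules are obtained in [10].

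These results do not cover Glicko or TrueSkill, and we know of no proof that either system is consistent. Opper [13] argued that Gaussian online learning with a full covariance matrix is asymptotically efficient. In the experiments of Szczecinski and Tihon [17], keeping only the diagonal made a negligible difference. One might therefore expect the two systems to be nearly efficient.

1.2. *Aims and organization of the paper.* We settle the questions of consistency, rate and calibration for fixed skills. The main difficulty is that the gains, and possibly the pairings, depend on the current ratings. In Glicko, a badly wrong rating also stops the variance from decreasing, so the noise cannot be assumed summable in advance.

The contributions are:

(a) boundedness of the ratings under an arbitrary schedule, and a sharp integral test for consistency;

(b) limit theorems in the three cases $\lambda>1/2$, $\lambda=1/2$ and $\lambda<1/2$, with nondegeneracy of the limit in the last;

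(c) the exact loss of efficiency, and the failure of the reported intervals when $\lambda\le 1/2$; and

(d) an extension to team games and to factorized probit regression.

A threshold at $1/2$ is familiar from urn models [2, 9]. As in the analysis of estimation-adjusted urns by Zhang, Hu and Cheung [20], we first obtain an almost sure rate and then use it to reduce the recursion to a martingale. Other borrowed devices are credited where they are used.

Section 2 defines the systems and Section 3 states the results. Section 4 contains examples and concluding remarks. All proofs of the theorems are in Section 5.

## 2. Sequential Bayesian rating systems.

2.1. *The rating process.* There are $K\ge2$ players with fixed skills $\theta=(\theta_1,\dots,\theta_K)'$. If $i$ plays $j$, the result for $i$ is $y$ with probability $P_{\theta_i-\theta_j}(y)$, conditionally on the past and on the pairing. Write
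$$g(y,x)=\partial_x\log P_x(y),\qquad h(y,x)=-\partial_x^2\log P_x(y),\qquad I(x)=\sum_yP_x(y)h(y,x).$$

After $n$ games, player $i$ has rating $\mu_{n,i}$, variance $v_{n,i}$ and precision $\tau_{n,i}=1/v_{n,i}$. The initial values $\mu_0\in\mathbb R^K$ and $v_0\in(0,\infty)^K$ are arbitrary. After a game against $j$ with result $y$,
$$\mu_i\leftarrow\mu_i+v_i\,G(y,\mu_i-\mu_j,v_i,v_j),\qquad \tau_i\leftarrow\tau_i+H(y,\mu_i-\mu_j,v_i,v_j).\tag{2.1}$$
Player $j$ is updated simultaneously from the opposite viewpoint. The functions $G(y,x,v,v')$ and $H(y,x,v,v')$ are as follows.

*TrueSkill.* Choose units in which the performance variance $\beta^2$ equals $1/2$. Let $b\ge0$ be the draw margin, and put $A_{\rm win}=(b,\infty)$, $A_{\rm draw}=[-b,b]$ and $A_{\rm loss}=(-\infty,-b)$. Draws are omitted if $b=0$. For a standard normal $Z$, let $P^s_x(y)=\mathsf P(x+sZ\in A_y)$ and $P_x=P_x^1$. With $s^2=1+v+v'$,
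$$G=\partial_x\log P_x^s(y),\qquad J=-\partial_x^2\log P^s_x(y),\qquad H=\frac{J}{1-vJ}.\tag{2.2}$$

*Glicko.* Here $P_x({\rm win})=1-P_x({\rm loss})=1/(1+e^{-x})$, and each game is one rating period. With $\gamma=(1+3v'/\pi^2)^{-1/2}$ and $E=P_{\gamma x}({\rm win})$,
$$H=\gamma^2E(1-E),\qquad G=\frac{\gamma\,(1\{y={\rm win}\}-E)}{1+vH}.\tag{2.3}$$

These are the published updates, with the parameter that describes the drift of skills set to zero.

2.2. *Schedules and matchmaking.* A *schedule* is any rule, possibly randomized, that selects the next pair from the past. Let $\mathcal F_n$ be the history of the first $n$ games, and let $N_{n,i}$ count those played by $i$.

Put $e_n=\mu_n-\theta$. Only differences of skills are identifiable. We therefore call the ratings *consistent* if $q'e_n\to0$ for every *contrast*, that is, every $q\ne0$ with $q'\mathbf 1=0$.

## 3. Asymptotic properties.

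Theorems 3.1–3.3 hold for both systems. Let $\Gamma$ be the graph on the players in which $i$ and $j$ are adjacent when
$$\sum_{n\ge1}\frac1n\,1\{\text{game }n\text{ is between }i\text{ and }j\}=\infty .$$
Call the schedule *active* if $\liminf_n N_{n,i}/n>0$ for every $i$.

THEOREM 3.1.

(i) *Under every schedule, almost surely, $\sup_n|\mu_n|<\infty$ and $v_{n,i}\asymp1/(1+N_{n,i})$.*

(ii) *Almost surely on the event that the schedule is active, $e_n$ converges and its limit is constant on each component of $\Gamma$. In particular, the ratings are consistent if $\Gamma$ is connected.*

(iii) *If the schedule is deterministic and active, and $\Gamma$ is disconnected, then for some $\theta$ consistency fails with positive probability.*

For rates of convergence we need some regularity of the pairing.

ASSUMPTION 3.1. Given $\mathcal F_n$, the next game is between $i$ and $j$ with probability $p_{ij}(\mu_n,v_n)$. The functions $p_{ij}=p_{ji}$ are $C^2$ on $\mathbb R^K\times[0,\infty)^K$ and invariant under $\mu\mapsto\mu+t\mathbf 1$. At every $(\mu,v)$, the graph $\{ij:p_{ij}(\mu,v)>0\}$ is connected.

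Define
$$w_{ij}=p_{ij}(\theta,0)\,I(\theta_i-\theta_j),\qquad d_i=\sum_{j\ne i}w_{ij},\qquad D=\operatorname{diag}(d),\qquad L=D-(w_{ij}),$$
where $w_{ii}=0$. Thus $L$ is the limiting Fisher information per game.

Let $\lambda=\lambda_1\le\dots\le\lambda_{K-1}$ be the positive eigenvalues of $D^{-1}L$. Choose eigenvectors $f_k$ with $f_k'Df_l=\delta_{kl}$. A contrast $q$ is *slow* if $q'f_k\neq0$ for some $k$ with $\lambda_k=\lambda$. Since $f_1$ is not constant, at least $K-1$ of the pairwise differences are slow.

THEOREM 3.2. *Under Assumption 3.1, almost surely, the ratings are consistent and $\tau_n/n\to d$.*

THEOREM 3.3. *Under Assumption 3.1, let $q$ be a contrast.*

(i) *If $\lambda>1/2$, then*
$$\sqrt n\,q'e_n\xrightarrow{\mathcal D}N\Big(0,\ \sum_k(q'f_k)^2\frac{\lambda_k}{2\lambda_k-1}\Big).$$

(ii) *If $\lambda=1/2$, then*
$$\sqrt{n/\log n}\;q'e_n\xrightarrow{\mathcal D}N\Big(0,\ \frac12\sum_{k:\lambda_k=1/2}(q'f_k)^2\Big).$$

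(iii) *If $\lambda<1/2$, then $n^\lambda q'e_n$ converges almost surely to a finite limit $W_q$. If $q$ is slow, the law of $W_q$ has no atoms. In particular, $W_q\ne0$ almost surely.*

The variance that the system reports for $q'\theta$ is $\sigma_n^2(q)=\sum_iq_i^2v_{n,i}$. By Theorem 3.2, $n\sigma_n^2(q)\to\sum_k(q'f_k)^2$. The inverse Fisher information for $q'\theta$ is $\sum_k(q'f_k)^2/\lambda_k$.

COROLLARY 3.1. *Suppose that Assumption 3.1 holds.*

(i) *If $\lambda>1/2$, the asymptotic variance exceeds the inverse Fisher information by*
$$\sum_k(q'f_k)^2\frac{(\lambda_k-1)^2}{\lambda_k(2\lambda_k-1)}.$$
*This is positive for the difference of any two players with $w_{ij}>0$.*

(ii) *If $\lambda\le1/2$ and $q$ is slow, then $\mathsf P(|q'e_n|\le t\sigma_n(q))\to0$ for every $t$. If moreover $\lambda<1/2$, then $|q'e_n|/\sigma_n(q)\to\infty$ almost surely.*

Finally, consider team games. Each game is described by an independent copy of a random vector $a\in\{0,\pm1\}^K\setminus\{0\}$, where $a_i$ gives the side of player $i$. Assume $\mathsf P(a_i\ne0)>0$ for every $i$. The result has law $P^{s_a}_{a'\theta}$ for a given $s_a>0$. Each participant is updated by
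$$\mu_i\leftarrow\mu_i+v_ia_iG,\qquad \tau_i\leftarrow\tau_i+J/(1-v_iJ),$$
with $G$ and $J$ as in (2.2), evaluated at $x=a'\mu$ and $s^2=s_a^2+\sum_ia_i^2v_i$. This covers TrueSkill for two teams and the click predictor of [5].

THEOREM 3.4. *In this model, let $L$ be the Fisher information per game and $D=\operatorname{diag}(d)$ its diagonal. Let $\lambda_k$ and $f_k$ be the positive eigenvalues and the $D$-orthonormal eigenvectors of $D^{-1}L$. Define contrasts as the nonzero vectors in the range of $L$. Then the conclusions of Theorems 3.2 and 3.3 hold.*

## 4. Applications and conclusions.

EXAMPLE 1. With equal skills and uniform pairing, every $\lambda_k$ equals $K/(K-1)$. The efficiency of each contrast is $1-K^{-2}$. In this setting little is lost by discarding correlations.

EXAMPLE 2. Consider a ladder with equally spaced skills, in which a uniformly chosen pair of neighbors plays. Then $\lambda=1-\cos(\pi/(K-1))$. The critical case is $K=4$, and every longer ladder is slow. For $K=20$ the exponent is about $0.014$.

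EXAMPLE 3. Let two leagues play each other according to a deterministic active schedule, with $O(n/\log^2n)$ such games among the first $n$. There may be infinitely many, yet $\Gamma$ is disconnected. By Theorem 3.1(iii), the ratings can be inconsistent.

EXAMPLE 4. The default prior standard deviation of TrueSkill is $2\beta$, which gives variance $2$ in our units. Let the skills be independent draws from this prior, and take $b=0$. We show that, almost surely,
$$\limsup_{K\to\infty}\lambda<0.45\quad\text{under uniform pairing.}$$
If $p_{ij}$ is proportional to TrueSkill's match quality $s^{-1}\exp(-(\mu_i-\mu_j)^2/2s^2)$, the bound improves to $0.24$.

In both cases $w_{ij}$ is proportional to $w(\theta_i-\theta_j)$, where $w(x)=I(x)e^{-cx^2}$ and $c=0$ or $c=1/2$. Center the skills at the prior mean. With $\bar\theta=\sum d_i\theta_i/\sum d_i$, the Rayleigh principle gives
$$\lambda\le\frac{\sum_{i<j}w_{ij}(\theta_i-\theta_j)^2}{\sum_id_i(\theta_i-\bar\theta)^2}.$$
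The variables $X=\theta_1-\theta_2$ and $\theta_1+\theta_2$ are independent $N(0,4)$. By the strong law for $U$-statistics, the right side tends to $2m/(4+m)$, where $m=\mathsf E[X^2w(X)]/\mathsf E\,w(X)$.

Here $I=\varphi^2/(\Phi(1-\Phi))$, where $\varphi$ and $\Phi$ are the standard normal density and distribution function. Compare the Gaussian measure of a centered square with that of its inscribed disc and of the disc of equal area, as in [15]. This gives $e^{-2x^2/\pi}\le4\Phi(x)\Phi(-x)\le e^{-x^2/2}$, and hence
$$\tfrac2\pi e^{-x^2/2}\le I(x)\le\tfrac2\pi e^{-(1-2/\pi)x^2}.$$
Therefore $m\le(2c_1)^{-1}\sqrt{c_2/c_1}$, with $c_1=9/8-2/\pi+c$ and $c_2=5/8+c$. So $m<1.159$ for $c=0$ and $m<0.540$ for $c=1/2$. The two bounds follow.

These examples show that the cost of the diagonal approximation depends on how well the games connect the population. When most information comes from games between players of similar skill, the gains decrease too quickly for errors between distant groups to be removed at the usual rate.

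Our results concern fixed skills and zero drift parameter. Many implementations add a small variance before every game, so that the gains do not vanish. That regime is not treated here, nor is adaptive matchmaking for teams.

## 5. Proofs.

Constants $c,C>0$ are deterministic unless they are said to depend on the path. Put $\bar v=\max_iv_{0,i}$, and write $G^\pm$ for the positive and negative parts of $G$.

LEMMA 5.1. *For both systems, $G$ and $H$ are smooth and $0<H\le1$. At $v=v'=0$ they equal $g$ and $h$. Reversing the result and the sign of $x$ changes the sign of $G$ and preserves $H$.*

*Moreover, there are $\varepsilon_0\in(0,1)$ and $x_0$ such that, for $x\ge x_0$ and $v,v'\le\bar v$,*
$$(G^+)^2\le H,\qquad vG^-\le(1-\varepsilon_0)x,\qquad G^-({\rm loss},x,v,v')\ge\varepsilon_0 .$$
*Finally, $G^+\to0$ as $x\to\infty$, uniformly in $y$ and in $v,v'\le\bar v$.*

PROOF. For TrueSkill,
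$$G=s^{-1}\mathsf E[Z\mid x+sZ\in A_y],\qquad J=s^{-2}\big(1-\operatorname{Var}[Z\mid x+sZ\in A_y]\big).$$
A standard normal variable conditioned on a proper interval has variance in $(0,1)$. Hence $0<J\le H\le1/(s^2-v)\le1$.

Let $x>b$. Only a win gives $G>0$. In that case, with $t=(x-b)/s$ and $V=\varphi(t)/\Phi(t)$, we have $G=V/s$ and $J=V(V+t)/s^2\ge G^2$. Also $V\to0$ as $t\to\infty$.

For a draw or a loss, put $t=(x+b)/s$. Then $sG^-\le\mathsf E[Z\mid Z>t]\le t+1$, so
$$vG^-\le\frac{\bar v}{1+\bar v}(x+b)+\bar v .$$
A loss gives $G^-\ge t/s$. This proves the claims for TrueSkill.

For Glicko and $x\ge0$, we have $E\ge1/2$, so $(G^+)^2\le\gamma^2(1-E)^2\le H$. The other claims follow from $|G|\le1$ and the fact that $\gamma$ is bounded below. □

Let $\Delta=\max|\theta_i-\theta_j|$. Let $p_0>0$ be the smallest probability of any result between any two players. Fix $R\ge\max(x_0,(\Delta+1)/\varepsilon_0)$ so large that $G^+\le p_0\varepsilon_0$ for $x\ge R$. Any larger $R$ may also be used.

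Call a game *close* if the rating gap before it is less than $R$ in absolute value. Let $\mathsf E_n$ denote expectation given the past and the pairing of game $n$. Write $G_{n,i}$ and $H_{n,i}$ for the values used in (2.1) in that game, with both equal to zero if $i$ does not play.

The next lemma chooses the martingale part so that its variance is controlled by the gain in precision, however wrong the ratings are.

LEMMA 5.2. *Suppose that $i$ plays $j$ in game $n$, and write $e_i,e_j,v_i,v_j$ for the values before the game. There is a variable $\xi_{n,i}$ with*
$$\mathsf E_n\xi_{n,i}=0,\qquad \mathsf E_n\xi_{n,i}^2\le C\,\mathsf E_nH_{n,i},$$
*and the following properties. In a close game,*
$$e_{n,i}=e_i-v_ia_{n,i}(e_i-e_j)+v_i\xi_{n,i}+O(v_i^2+v_j^2),\qquad c\le a_{n,i}\le C.\tag{5.1}$$
*In any other game, $e_{n,i}-v_i\xi_{n,i}$ is obtained by moving $e_i$ toward $e_j$ by at most $|e_i-e_j|-1$.*

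PROOF. Put $\delta=\theta_i-\theta_j$ and $\bar g(\delta,x)=\sum_yP_\delta(y)g(y,x)$. Then $\bar g(\delta,\delta)=0$ and $\partial_x\bar g<0$. Also $x-\delta=e_i-e_j$, where $x$ is the rating gap.

In a close game, take $\xi=G-\mathsf E_nG$. Here $|G|\le C$, $H\ge c$ and $\mathsf E_nG=\bar g(\delta,x)+O(v_i+v_j)$. The mean value theorem gives (5.1).

Otherwise we may assume $x\ge R$, by symmetry. Then $\mathsf E_nG^+\le p_0\varepsilon_0\le\mathsf E_nG^-$. Put
$$\vartheta=\mathsf E_nG^+/\mathsf E_nG^-\in[0,1],\qquad \xi=G^+-\vartheta G^- .$$
Since $\mathsf E_n(G^-)^2\le(\mathsf E_nG^-)^2/p_0$,
$$\mathsf E_n\xi^2\le(1+1/p_0)\,\mathsf E_n(G^+)^2\le C\,\mathsf E_nH .$$
Finally, $G-\xi=-(1-\vartheta)G^-$, and $v_iG^-\le(1-\varepsilon_0)x\le e_i-e_j-1$. □

PROOF OF THEOREM 3.1. (i) Set $\xi_{n,i}=0$ when $i$ does not play. Since $\tau_{n,i}\le(1+\bar v)\tau_{n-1,i}$, comparison with $\int t^{-1-\varepsilon}dt$ gives
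$$\sum_nv_{n-1,i}^{1+\varepsilon}H_{n,i}\le C_\varepsilon\qquad\text{for every }\varepsilon>0.\tag{5.2}$$

By (5.2) and Lemma 5.2, the martingale $\sum_nv_{n-1,i}^{3/4}\xi_{n,i}$ is bounded in $L^2$, so it converges. The sequence $v_{n,i}$ is nonincreasing. Abel summation therefore shows that, almost surely,
$$Z_{n,i}:=\sum_{m>n}v_{m-1,i}\,\xi_{m,i}=o(v_{n,i}^{1/4}).$$

Put $\tilde e_n=e_n+Z_n$. A coordinate of $\tilde e_n$ changes only when that player plays. We claim that, for large $n$ and a participant $i$ with opponent $j$,
$$\tilde e_{n,i}=\tilde e_{n-1,i}-\alpha_{n,i}(\tilde e_{n-1,i}-\tilde e_{n-1,j})+\rho_{n,i},\qquad 0\le\alpha_{n,i}\le1,\quad \sum_n|\rho_n|<\infty.\tag{5.3}$$

If the game is not close, this holds with $\rho_{n,i}=0$ as soon as $|Z_{n-1}|_\infty\le1/2$, by Lemma 5.2.

If the game is close, take $\alpha_{n,i}=\min(v_ia_{n,i},1/3)$. The truncation costs $O(v_i^2)$. Replacing $e$ by $\tilde e$ in the drift costs $O(v_i(v_i^{1/4}+v_j^{1/4}))$. Hence $\rho_{n,i}=O(v_i^{5/4}+v_j^{5/4})$. In close games both players have $H\ge c$, so these errors are summable by (5.2).

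By (5.3), $|\tilde e_n|_\infty\le|\tilde e_{n-1}|_\infty+|\rho_n|_\infty$ for large $n$. Thus the ratings are bounded. Along each path, $H$ is then bounded below by a positive constant, which gives $\tau_{n,i}\asymp1+N_{n,i}$.

(ii) By (i), it suffices to work on the event that all games are close, for each large integer $R$. On an active path, both participants have $\alpha_{n,i}\asymp1/n$. So there is a path-dependent $M\ge1$ with $\alpha_{n,j}\le M\alpha_{n,i}$ for large $n$ and either ordering of the participants.

We use the ordered Lyapunov function from the theory of cut-balanced consensus [7]. For $u\in\mathbb R^K$ with ordered coordinates $u_{(1)}\ge\dots\ge u_{(K)}$, let
$$\Psi(u)=\sum_k(2M)^{-k}u_{(k)}.$$
This function is Lipschitz and piecewise linear.

Suppose $t=\tilde e_{n-1,i}-\tilde e_{n-1,j}>0$. Consider the segment that lowers coordinate $i$ by $\alpha_{n,i}t$ and raises coordinate $j$ by $\alpha_{n,j}t$. Coordinate $i$ stays above coordinate $j$, because $\alpha_{n,i}+\alpha_{n,j}<1$. On each linear piece, their ranks satisfy $k<l$, and the derivative of $\Psi$ is
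$$-(2M)^{-k}\alpha_{n,i}t+(2M)^{-l}\alpha_{n,j}t\le-\tfrac12(2M)^{-K}\alpha_{n,i}t .$$
Since $\Psi(\tilde e_n)$ is bounded and the $\rho_n$ are summable,
$$\sum_n n^{-1}|\tilde e_{n-1,i_n}-\tilde e_{n-1,j_n}|<\infty,$$
where $i_n,j_n$ play game $n$. By (5.3), $\tilde e_n$ has finite total variation, so it converges. The same sum forces equal limits across every edge of $\Gamma$.

(iii) Let $S$ be a component of $\Gamma$, and call a game *crossing* if it is between $S$ and its complement. The sum of $1/n$ over crossing games is finite.

Apply (i) with all skills zero. It gives $R_0$ such that, for every $m$, some sequence of $m$ results keeps $|\mu_n|_\infty\le R_0$ for $n\le m$. Now take $\theta=(2R_0+3)\mathbf 1_S$. That sequence still has positive probability, and we condition on it. Let $T$ be the first $n>m$ with $|\mu_n|_\infty>R_0+1$.

In what follows, constants do not depend on $m$. For $m<n\le T$, activity gives $v_{n-1,i}\le C/n$. A crossing game changes the ratings by $O(1/n)$. A noncrossing game satisfies (5.1) with $\mu$ in place of $e$, if we choose $R>2R_0+2$.

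Set $\xi_{n,i}=0$ in crossing games and after $T$. The martingale $\sum_{n>m}n^{1/4}v_{n-1,i}\xi_{n,i}$ has variance $O(m^{-1/2})$. By Doob's inequality and Abel summation, for large $m$, with probability at least $1/2$ we have $|Z_n|_\infty\le n^{-1/4}$ for all $n\ge m$. On this event, for $m<n\le T$,
$$|\mu_n+Z_n|_\infty\le|\mu_{n-1}+Z_{n-1}|_\infty+Cn^{-5/4}+Cn^{-1}1\{\text{game }n\text{ is crossing}\}.$$
If $m$ is large, summation gives $|\mu_n|_\infty<R_0+1$ up to time $T$. Hence $T=\infty$. All rating differences then stay below $2R_0+2$, whereas some skill differences equal $2R_0+3$. □

PROOF OF THEOREM 3.2. By Theorem 3.1(i), each path of $(\mu_n,v_n)$ stays in a compact set. On that set, the probability of crossing any given cut is bounded below. By the martingale strong law, every cut is crossed with positive lower frequency.

Hence the schedule is active and $\Gamma$ is connected, which gives consistency. It follows that $\mathsf E[H_{n+1,i}\mid\mathcal F_n]\to d_i$. The strong law then gives $\tau_{n,i}/n\to d_i$. □

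To prove Theorem 3.3, we need a preliminary rate.

LEMMA 5.3. *Suppose that $X_n\to0$ and that, for large $n$,*
$$X_{n+1}=X_n+n^{-1}(AX_n+\eta_{n+1}+\rho_n).$$
*Assume that the $\eta_n$ are bounded martingale differences, that all eigenvalues of $A$ have real part at most $-a<0$, and that $|\rho_n|\le o(|X_n|)+O(n^{-a'})$ with $a'>0$. Then $X_n=O(n^{-\kappa})$ almost surely for every $\kappa<\min(a,a',1/2)$.*

PROOF. Take $\kappa<\kappa'<\kappa''<\min(a,a',1/2)$ with $\kappa'>0$. Choose an inner product such that $\langle Ax,x\rangle\le-\kappa''|x|^2$.

The series $\sum m^{\kappa'-1}\eta_{m+1}$ converges, so $T_n=\sum_{m\ge n}\eta_{m+1}/m=O(n^{-\kappa'})$. For $\hat X_n=X_n+T_n$ and large $n$,
$$|\hat X_{n+1}|\le(1-\kappa'/n)|\hat X_n|+O(n^{-1-\kappa'}).$$
Iteration gives $\hat X_n=O(n^{-\kappa'}\log n)$. □

PROOF OF THEOREM 3.3. *Step 1: linearization.* Let $\Pi x=\sum_k(f_k'Dx)f_k$, and put
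$$X_n=(u_n,r_n)=(\Pi e_n,\ \tau_n/n-d).$$
By Theorem 3.2, $X_n\to0$. Fix a small ball $\mathcal B$ around the origin. When $X_n\in\mathcal B$, we have $v_{n,i}=1/(n(d_i+r_{n,i}))$ and
$$\mathsf E[G_{n+1}\mid\mathcal F_n]=B(u_n)+O(1/n),\qquad \mathsf E[H_{n+1}\mid\mathcal F_n]=k(u_n)+O(1/n).$$
Here
$$B_i(u)=\sum_{j\neq i}p_{ij}(\theta+u,0)\,\bar g(\theta_i-\theta_j,\ \theta_i-\theta_j+u_i-u_j),$$
and $k$ is defined in the same way with $h$ in place of $g$.

Both functions are $C^2$, with $B(0)=0$ and $k(0)=d$. Also $B'(0)=-L$. The derivatives of $p_{ij}$ do not contribute, because $\bar g(\delta,\delta)=0$. Thus, for all large $n$,
$$X_{n+1}=X_n+n^{-1}\big(F(X_n)+\eta_{n+1}\big)+O(n^{-2}),\tag{5.4}$$
where
$$F(u,r)=\big(\Pi\operatorname{diag}(d+r)^{-1}B(u),\ k(u)-d-r\big).$$
The two components of $\eta_{n+1}$ are
$$\Pi\operatorname{diag}(d+r_n)^{-1}\big(G_{n+1}-\mathsf E[G_{n+1}\mid\mathcal F_n]\big)\quad\text{and}\quad H_{n+1}-\mathsf E[H_{n+1}\mid\mathcal F_n].$$
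We set $\eta_{n+1}=0$ when $X_n\notin\mathcal B$. These are then bounded martingale differences.

The matrix $A=F'(0)$ is block triangular, with diagonal blocks $-D^{-1}L$ on the range of $\Pi$ and minus the identity. By Lemma 5.3,
$$X_n=O(n^{-\kappa})\quad\text{a.s. for every }\kappa<\min(\lambda,1/2).\tag{5.5}$$

Put $z_{n,k}=f_k'De_n$, so that $q'e_n=\sum_k(q'f_k)z_{n,k}$ for every contrast. From (5.4),
$$z_{n+1,k}=(1-\lambda_k/n)z_{n,k}+n^{-1}\zeta_{n+1,k}+O(n^{-1}|X_n|^2+n^{-2}),\tag{5.6}$$
where $\zeta_{n+1,k}$ is $f_k'D$ applied to the first component of $\eta_{n+1}$. The variance of the score equals the Fisher information, so $\operatorname{Cov}(G_{n+1}\mid\mathcal F_n)\to L$. Consequently
$$\mathsf E[\zeta_{n+1,k}\zeta_{n+1,l}\mid\mathcal F_n]\to f_k'Lf_l=\lambda_k\delta_{kl}\quad\text{a.s.}\tag{5.7}$$

*Step 2: the case $\lambda\ge1/2$.* By (5.5), the error in (5.6) is $O(n^{-9/5})$. Multiplying by $(n+1)^{\lambda_k}$ and summing, we obtain
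$$z_{n,k}=n^{-\lambda_k}\sum_{m<n}m^{\lambda_k-1}\zeta_{m+1,k}+O(n^{-\lambda_k}+n^{-4/5}\log n).$$
The remainder is negligible under the normalizations in (i) and (ii).

If $\lambda_k>1/2$, the sum of the conditional variances of the main term is asymptotic to $\lambda_k/((2\lambda_k-1)n)$, by (5.7). If $\lambda_k=1/2$, it is asymptotic to $(\log n)/(2n)$. The normalized covariances between different modes tend to zero. The normalized increments tend to zero uniformly, so the Lindeberg condition holds. The martingale central limit theorem [6, Corollary 3.1] proves (i) and (ii).

*Step 3: convergence when $\lambda<1/2$.* Fix $\kappa\in(\lambda/2,\lambda)$. If $\lambda_k>\lambda$, apply Lemma 5.3 to (5.6) with $a=\lambda_k$ and $a'=2\kappa$. It gives $n^\lambda z_{n,k}\to0$.

It remains to treat $f'De_n$ for an arbitrary $f$ with $Lf=\lambda Df$ and $f'Df=1$. Write $\ell(u,r)=f'Du$, so that $\ell\circ A=-\lambda\ell$.

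The quadratic error in (5.6) may be larger than the noise, which matters for nondegeneracy. We remove it by passing to an eigenfunction of the flow $\phi_t$ of $F$. Such eigenfunctions are classical (see [11]), and we construct the one we need.

Use an inner product adapted to $A$, and take $\mathcal B$ small enough that $\langle F'(x)z,z\rangle\le-\kappa|z|^2$ on $\mathcal B$. The ball is then forward invariant, with
$$|\phi_t(x)|\le e^{-\kappa t}|x|,\qquad \|\phi_t'\|\le e^{-\kappa t}.$$
The second variational equation gives
$$\|\phi_t''\|\le C\int_0^te^{-\kappa(t-s)}e^{-2\kappa s}\,ds\le Ce^{-\kappa t}.$$

Let $Q(x)=F(x)-Ax$, and define
$$\Lambda(x)=\lim_{t\to\infty}e^{\lambda t}\ell(\phi_t(x))=\ell(x)+\int_0^\infty e^{\lambda t}\,\ell\big(Q(\phi_t(x))\big)\,dt .$$
Since $Q(0)=0$ and $Q'(0)=0$, the integrand and its first two derivatives in $x$ are $O(e^{(\lambda-2\kappa)t})$. Hence $\Lambda$ is $C^2$ and $\Lambda(x)=\ell(x)+O(|x|^2)$. The identity $\Lambda\circ\phi_t=e^{-\lambda t}\Lambda$ gives $\Lambda'F=-\lambda\Lambda$.

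Put $M_n=n^\lambda\Lambda(X_n)$ and $\chi_{n+1}=\Lambda'(X_n)\eta_{n+1}$, both taken to be zero when $X_n\notin\mathcal B$. Taylor's formula and (5.4) yield, for large $n$,
$$M_{n+1}-M_n=n^{\lambda-1}\chi_{n+1}+O(n^{\lambda-2}).\tag{5.8}$$
The $\chi_n$ are bounded martingale differences, and $\mathsf E[\chi_{n+1}^2\mid\mathcal F_n]\to\lambda$ by (5.7).

As $\lambda<1/2$, the sequence $M_n$ converges almost surely to some $M_\infty$. By (5.5),
$$n^\lambda f'De_n=M_n+O(n^{\lambda-2\kappa})\to M_\infty .$$
This proves the convergence in (iii). If $q$ is slow, $W_q$ is a nonzero multiple of the limit $M_\infty$ associated with the normalization of $\sum_{k:\lambda_k=\lambda}(q'f_k)f_k$.

*Step 4: absence of atoms.* The idea, as in nonconvergence theorems for urns [14], is that the past cannot cancel the future noise. Put
$$S_n=n^{1/2-\lambda}\sum_{m\ge n}m^{\lambda-1}\chi_{m+1}.$$
Then $\mathsf E[S_n\mid\mathcal F_n]=0$, and $\mathsf E[S_n^2\mid\mathcal F_n]\to\sigma^2=\lambda/(1-2\lambda)$ in $L^1$. Burkholder's inequality gives $\sup_n\mathsf ES_n^4\le C$.

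Fix $w\in\mathbb R$ and let $\Omega_w=\{M_\infty=w\}$. The variable $Y_n=n^{1/2-\lambda}(w-M_n)$ is $\mathcal F_n$-measurable. By (5.8), $S_n-Y_n\to0$ almost surely on $\Omega_w$.

Choose $\Omega_{w,n}\in\mathcal F_n$ with $\mathsf P(\Omega_{w,n}\triangle\Omega_w)\to0$. For $t>1$, let $Y_n^t=Y_n1\{|Y_n|\le t\}$. By orthogonality,
$$\mathsf E\big[1_{\Omega_{w,n}}(S_n-Y_n^t)^2\big]\ge\mathsf E\big[1_{\Omega_{w,n}}S_n^2\big]\to\sigma^2\,\mathsf P(\Omega_w).$$

The variables $(S_n-Y_n^t)^2$ are uniformly integrable, so we may replace $\Omega_{w,n}$ by $\Omega_w$ on the left. On $\Omega_w$,
$$(S_n-Y_n^t)^2\le o(1)+S_n^2\,1\{|S_n|>t-1\}.$$
Therefore $\sigma^2\mathsf P(\Omega_w)\le C/(t-1)^2$. Letting $t\to\infty$ gives $\mathsf P(\Omega_w)=0$. □

PROOF OF COROLLARY 3.1. Part (ii) follows from Theorem 3.3 and $\sigma_n(q)\asymp n^{-1/2}$. The formula in (i) follows from
$$\frac{x}{2x-1}-\frac1x=\frac{(x-1)^2}{x(2x-1)}.$$
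If the excess vanishes, then $q'D^{-1}LD^{-1}q=q'D^{-1}q$. For the difference of players $i$ and $j$, the left side exceeds the right by $2w_{ij}/(d_id_j)$. So the excess is positive when $w_{ij}>0$. □

PROOF OF THEOREM 3.4. For every $x$, some result has $J\ge c$, uniformly over the bounded range of $s$. For $x\ge0$ take a loss, and use that $1-\operatorname{Var}[Z\mid Z>t]$ is positive, continuous and tends to $1$ as $t\to\infty$. The case $x<0$ is symmetric.

All results have probability bounded below. Hence $\mathsf E[H_{n+1,i}\mid\mathcal F_n]\ge c$. Since also $H\le C$, we have $v_{n,i}\asymp1/n$ almost surely.

Let $\mathcal L(\mu)$ be the Kullback–Leibler divergence of $P^{s_a}_{a'\mu}$ from $P^{s_a}_{a'\theta}$, averaged over $a$. Its Hessian lies between $cL$ and $CL$ everywhere. So
$$\mathcal L(\mu)\asymp|\Pi(\mu-\theta)|^2\asymp|\nabla\mathcal L(\mu)|^2 .$$

The mean of a truncated standard normal variable is nondecreasing in each endpoint. When both endpoints are shifted together, it changes at rate one minus the variance. It is therefore $1$-Lipschitz in each endpoint. It follows that $|G|\le C(1+|x|)$, and that replacing $s$ by $s_a$ changes $G$ by at most $C|v|(1+|x|)$. Taylor's formula now gives
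$$\mathsf E[\mathcal L(\mu_{n+1})\mid\mathcal F_n]\le(1+C|v_n|^2)\mathcal L(\mu_n)-c\,(\min_iv_{n,i})\,\mathcal L(\mu_n)+C|v_n|^2 .$$

We use the Robbins–Siegmund theorem [16]. It states that if nonnegative adapted sequences satisfy $\mathsf E[V_{n+1}\mid\mathcal F_n]\le(1+a_n)V_n-U_n+b_n$, then $V_n$ converges and $\sum U_n<\infty$ almost surely on $\{\sum(a_n+b_n)<\infty\}$.

Thus $\mathcal L(\mu_n)$ converges and $\sum_n\mathcal L(\mu_n)/n<\infty$, so the limit is zero. This is consistency, and $\tau_n/n\to d$ follows as before.

Finally, the updates depend on $\mu_n$ only through $\Pi e_n$. Hence (5.4) holds with
$$B(u)=-\nabla\mathcal L(\theta+u),\qquad k_i(u)=\mathsf E[a_i^2J],$$
where $J$ is evaluated at $x=a'(\theta+u)$ and $s=s_a$. The vector $G_{n+1}$ now has coordinates $a_iG$. Again $B'(0)=-L$, $k(0)=d$ and $\operatorname{Cov}(G_{n+1}\mid\mathcal F_n)\to L$. The remainder of the proof of Theorem 3.3 uses only these facts and the smoothness of $B$ and $k$. □
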